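\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,left=24mm,right=24mm,top=32mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\pd}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SL}{\Delta_{\Gamma}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A short proof of a symmetry breaking criterion]
{A short proof of the symmetry breaking criterion in a bulk--surface
model for signaling networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

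\begin{abstract}
A cell can polarize when the uniform distribution of a signaling protein
becomes unstable. For a bulk--surface reaction--diffusion model on a
spherical cell, R\"atz and R\"oger found an explicit sufficient condition
for such an instability, and showed that it is necessary if the two membrane
species diffuse at the same rate. We give a short and self-contained proof
of their theorem. One integration by parts leads to one inequality for the
imaginary part of the dispersion function, and both implications follow from
this inequality. No results on Bessel functions and no separate treatment of
degenerate modes are needed. The same argument excludes oscillatory
instabilities and shows that the condition is necessary for every ratio of
the lateral diffusion constants.
\end{abstract}

\maketitle

\section{Introduction}

Before a cell buds or starts to move, it has to single out a direction. This
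choice is often made by small GTPases, which gather in their active form in
one region of the membrane. The molecules are switched on and off on the
membrane, and the inactive ones can leave it and travel quickly through the
cytosol. One would like to know for which rates these processes alone
destabilize a uniform distribution.

R\"atz and R\"oger \cite{RaRo12,RaRo14} describe the cycle by the
concentrations $u$ and $v$ of active and inactive molecules on the membrane
$\Gamma=\pd B$, and the concentration $V$ of inactive molecules in the
cytosol $B\subset\R^3$. In non-dimensional variables their model is
\begin{align}
  \pd_t V &= D\Delta V &&\text{in } B, \label{eq:V}\\
  \pd_t u &= \SL u+\gamma f(u,v) &&\text{on }\Gamma, \label{eq:u}\\
  \pd_t v &= d\SL v+\gamma\big(-f(u,v)+q(u,v,V)\big)
     &&\text{on }\Gamma, \label{eq:v}\\
  -D\nabla V\cdot\nu &= \gamma q(u,v,V) &&\text{on }\Gamma. \label{eq:flux}
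\end{align}
The functions $f$ and $q$ are the net rates of activation and of attachment,
$\nu$ is the outer unit normal, and $D,\gamma>0$ and $d\geq0$ are constants.

The main theorem of \cite{RaRo14}, Theorem~2.2, concerns a homogeneous state
of a spherical cell that is stable against radially symmetric
perturbations.\footnote{All statement numbers and comparisons refer to the
arXiv version of \cite{RaRo14} from May 2013.} It says that an explicit
inequality, \eqref{eq:instab} below, is sufficient for an instability, and
also necessary if $d=1$. The proof uses asymptotic expansions of modified
Bessel functions, and it quotes a monotonicity theorem and an upper bound for
their logarithmic derivatives. It then distinguishes two cases by the sign of
a determinant, and treats perturbations without a cytosolic component
separately.

In this note we replace these steps by a single estimate. In
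Section~\ref{sec:stab} we eliminate $V$ and obtain, for spherical harmonics
of degree $l$, a $2\times2$ determinant $F_l(\omega)$ whose zeros are the
growth rates. We then show that, for some $\delta>0$,
\[
  \Im F_l(\omega)\,\geq\,\delta\,\Im\omega
  \qquad\text{whenever } \Re\omega\geq0,\ \Im\omega\geq0 .
\]
Thus $F_l$ has only real zeros in the right half-plane and increases along
the positive axis, so the sign of $F_l(0)$ decides about instability. The
value of $d$ plays no role. Complex growth rates, which the real ansatz of
\cite{RaRo14} leaves out, are covered as well. Section~\ref{sec:discuss}
explains where the simplification comes from.

The expansion in spherical harmonics and the dispersion relation, up to a
nonvanishing factor, are those of \cite{RaRo14}; see \cite{LeRa05} for an
earlier analysis of this kind. Related bulk--surface systems are studied in
\cite{MaChVe15,PaNaWa19,ViChCuMa24}, and oscillatory instabilities do occur
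in some of them \cite{PaNaWa19,PaXu20}. The elimination of the bulk variable
through the Robin condition is standard, and an analogue of our factor $\tau$
appears in \cite[Section~3.1]{PaXu20}. Two further ideas are classical. The
identity behind Lemma~\ref{lem:radial} is the basic one of Weyl--Titchmarsh
theory \cite[Chapter~9]{CoLe55}. Deducing that eigenvalues are real from the
sign of an imaginary part is the method of Herglotz functions, which is
applied to reaction--diffusion problems in \cite{BaBrRa18}. What we add is
the observation that the stability hypothesis of \cite{RaRo14} supplies this
sign for all $l$ and $d$ at once. No result from these works is used in the
proofs.

\section{Stability Analysis for the Full System}\label{sec:stab}

Let $B$ be the unit ball and $\Gamma=S^2$. Fix a constant stationary state
$(u_*,v_*,V_*)$ of \eqref{eq:V}--\eqref{eq:flux}, and write
$f_u,f_v,q_u,q_v,q_V$ for the partial derivatives of $f$ and $q$ at this
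state. As in \cite{RaRo14} we assume throughout that
\begin{equation}\label{eq:signs}
  f_v>0,\qquad q_v<0,\qquad q_V>0,\qquad q_v\leq q_u .
\end{equation}
We abbreviate
\[
  J:=f_uq_v-f_vq_u .
\]

A number $\omega\in\C$ is an \emph{eigenvalue} if the linearized system has a
nonzero solution $e^{\omega t}(u,v,V)$ with complex-valued
$u,v\in C^2(\Gamma)$ and $V\in C^2(\overline B)$, that is, if
\begin{align}
  \omega V &= D\Delta V &&\text{in } B, \label{eq:V-lin}\\
  \omega u &= \SL u+\gamma(f_uu+f_vv) &&\text{on }\Gamma, \label{eq:u-lin}\\
  \omega v &= d\SL v-\gamma(f_uu+f_vv)+\gamma(q_uu+q_vv+q_VV)
     &&\text{on }\Gamma, \label{eq:v-lin}\\
  -D\nabla V\cdot\nu &= \gamma(q_uu+q_vv+q_VV)
     &&\text{on }\Gamma. \label{eq:flux-lin}
\end{align}
The state is \emph{linearly unstable} if some eigenvalue has positive real
part. In \cite{RaRo14} perturbations are also required to have total mass
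zero. This is automatic for $\omega\neq0$, since integrating the equations
gives $\omega\big(\int_BV+\int_\Gamma(u+v)\big)=0$.

\subsection{The dispersion relation}

Let $l\in\N_0$ and $\mu:=l(l+1)$, and let $\varphi$ be a nonzero real
spherical harmonic of degree $l$, so that $-\SL\varphi=\mu\varphi$. In polar
coordinates $x=ry$, $y\in\Gamma$, equation \eqref{eq:V-lin} for
$V=\psi(r)\varphi(y)$ reads
\begin{equation}\label{eq:radial}
  D(r^2\psi')'=(D\mu+\omega r^2)\psi .
\end{equation}
One solution is the everywhere convergent series
\begin{equation}\label{eq:series}
  \psi_\omega(r):=r^l\sum_{n\geq0}c_n\Big(\frac{\omega r^2}{D}\Big)^n,
  \qquad c_0=1,\quad c_n=\frac{c_{n-1}}{2n(2n+2l+1)} .
\end{equation}
The function $\psi_\omega(r)\varphi(y)$ is smooth on $\overline B$, because
$r^l\varphi(y)$ is a polynomial in $x$.

\begin{lemma}\label{lem:radial}
Let $\Re\omega\geq0$. Then $\psi_\omega(1)\neq0$, every solution
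$\psi\in C^2([0,1])$ of \eqref{eq:radial} is a multiple of $\psi_\omega$, and
\begin{equation}\label{eq:kappa}
  \kappa(\omega):=\frac{D\psi_\omega'(1)}{\psi_\omega(1)}=\alpha+\beta\omega
\end{equation}
with real numbers $\alpha\geq0$ and $0\leq\beta\leq\frac13$ that depend on
$\omega$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:radial} by $\overline\psi$ and integrate by parts:
\begin{equation}\label{eq:green}
  Dr^2\psi'(r)\overline{\psi(r)}
  =D\int_0^r\big(s^2|\psi'|^2+\mu|\psi|^2\big)\dd s
   +\omega\int_0^r s^2|\psi|^2\dd s .
\end{equation}
The real part gives $(|\psi|^2)'\geq0$, hence $|\psi|\leq|\psi(1)|$ on
$[0,1]$. In particular a solution is determined by its value at $r=1$, which
proves the first two claims. For $\psi=\psi_\omega/\psi_\omega(1)$ and $r=1$
the identity \eqref{eq:green} is \eqref{eq:kappa}, with
$\beta=\int_0^1s^2|\psi|^2\dd s\leq\int_0^1s^2\dd s=\frac13$.
\end{proof}

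The lemma gives $|\gamma q_V+\kappa|\geq\gamma q_V$ for $\Re\omega\geq0$. We
may therefore define
\[
  \tau(\omega):=\frac{\kappa(\omega)}{\gamma q_V+\kappa(\omega)}
  =1-\frac{\gamma q_V}{\gamma q_V+\kappa(\omega)} .
\]
The last fraction has modulus at most one, and
$\Im\tau=\gamma q_V\beta\,\Im\omega/|\gamma q_V+\kappa|^2$. Hence
\begin{equation}\label{eq:tau}
  \Re\tau\geq0,\qquad 0\leq\Im\tau\leq\frac{\Im\omega}{3\gamma q_V}
  \qquad\text{for }\Re\omega\geq0,\ \Im\omega\geq0 .
\end{equation}
By \eqref{eq:series}, $\tau$ is holomorphic near the closed right half-plane,
$\tau(\overline\omega)=\overline{\tau(\omega)}$, and
$\tau(0)=Dl/(\gamma q_V+Dl)$.

\begin{proposition}\label{prop:disp}
A number $\omega$ with $\Re\omega\geq0$ is an eigenvalue if and only if, for
some $l\in\N_0$, it is a zero of
\begin{equation}\label{eq:F}
\begin{split}
  F_l(\omega):={}&\omega^2+\big((d+1)\mu+\gamma(f_v-f_u)\big)\omega
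     +d\mu^2+\gamma\mu(f_v-df_u)\\
   &+\tau(\omega)\big(\gamma^2J-\gamma q_v(\omega+\mu)\big).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $(u,v,V)$ be a nonzero solution of
\eqref{eq:V-lin}--\eqref{eq:flux-lin}. As the spherical harmonics are
complete, we can choose $l$ and $\varphi$ such that the $L^2(\Gamma)$ scalar
products $\hat u$, $\hat v$, $\psi(r)$ of $u$, $v$, $V(r\,\cdot)$ with
$\varphi$ do not all vanish identically. The function $\psi$ solves
\eqref{eq:radial}, so $D\psi'(1)=\kappa\psi(1)$ by Lemma~\ref{lem:radial}.
The Robin condition \eqref{eq:flux-lin} now determines $\psi$:
\begin{equation}\label{eq:psi}
  \psi=-\frac{\gamma(q_u\hat u+q_v\hat v)}{\gamma q_V+\kappa}\,
       \frac{\psi_\omega}{\psi_\omega(1)} .
\end{equation}
Therefore $(\hat u,\hat v)\neq0$ and
$q_u\hat u+q_v\hat v+q_V\psi(1)=\tau\,(q_u\hat u+q_v\hat v)$. Equations
\eqref{eq:u-lin} and \eqref{eq:v-lin} become
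\begin{equation}\label{eq:matrix}
  \begin{pmatrix}
    \omega+\mu-\gamma f_u & -\gamma f_v\\
    \gamma(f_u-\tau q_u) & \omega+d\mu+\gamma(f_v-\tau q_v)
  \end{pmatrix}
  \begin{pmatrix}\hat u\\ \hat v\end{pmatrix}=0,
\end{equation}
and the determinant of this matrix is $F_l(\omega)$. Conversely, if
$F_l(\omega)=0$, take a nonzero solution of \eqref{eq:matrix} and define
$\psi$ by \eqref{eq:psi}. Then $(\hat u\varphi,\hat v\varphi,\psi\varphi)$
solves \eqref{eq:V-lin}--\eqref{eq:flux-lin}.
\end{proof}

\subsection{Instability conditions}

The following statement contains \cite[Theorem~2.2]{RaRo14}, where necessity
is asserted for $d=1$. The hypothesis \eqref{eq:stab} is the one made there;
it expresses stability against radially symmetric perturbations.

\begin{theorem}\label{thm:main}
Let $d\geq0$ and assume that
\begin{equation}\label{eq:stab}
  0<\tfrac13(f_uq_v-f_vq_u)+q_V(f_v-f_u).
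\end{equation}
Then $(u_*,v_*,V_*)$ is linearly unstable if and only if
\begin{equation}\label{eq:instab}
\begin{split}
  0>{}&(\gamma q_V+Dl)\big(dl^2(l+1)^2+\gamma l(l+1)(-df_u+f_v)\big)\\
   &-D\gamma q_vl^2(l+1)+Dl\gamma^2(f_uq_v-f_vq_u)
\end{split}
\end{equation}
holds for some $l\geq1$. Moreover, all eigenvalues with nonnegative real part
are real, and each $l$ satisfying \eqref{eq:instab} contributes exactly one
positive eigenvalue.
\end{theorem}

\begin{proof}
As noted in \cite{RaRo14}, we have $f_v>f_u$. Indeed, \eqref{eq:stab} can be
written as
\[
  (f_v-f_u)\big(q_V-\tfrac13q_v\big)>\tfrac13f_v(q_u-q_v),
\]
and by \eqref{eq:signs} the right-hand side is nonnegative and
$q_V-\frac13q_v>0$. Together with \eqref{eq:stab} this shows that
\[
  \delta:=\gamma\min\Big\{f_v-f_u,\ f_v-f_u+\frac{J}{3q_V}\Big\}>0 .
\]
Let $l\in\N_0$ and $\omega=\xi+i\eta$ with $\xi,\eta\geq0$. Taking the
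imaginary part of \eqref{eq:F} and using $q_v<0$ and \eqref{eq:tau}, we find
\begin{equation}\label{eq:key}
\begin{split}
  \Im F_l(\omega)
  &=\big(2\xi+(d+1)\mu+\gamma(f_v-f_u)\big)\eta+\gamma^2J\Im\tau
    -\gamma q_v\big(\eta\Re\tau+(\xi+\mu)\Im\tau\big)\\
  &\geq\gamma(f_v-f_u)\eta+\gamma^2J\Im\tau\\
  &\geq\delta\eta .
\end{split}
\end{equation}
Since $F_l(\overline\omega)=\overline{F_l(\omega)}$, all zeros of $F_l$ with
$\Re\omega\geq0$ are real. Since $F_l$ is holomorphic and real on
$[0,\infty)$, the same inequality gives
\[
  F_l'(\xi)=\lim_{\eta\downarrow0}\frac{\Im F_l(\xi+i\eta)}{\eta}\geq\delta
  \qquad\text{for all }\xi\geq0 .
\]
So $F_l$ has exactly one positive zero if $F_l(0)<0$, and none otherwise.
The right-hand side of \eqref{eq:instab} equals $(\gamma q_V+Dl)F_l(0)$ and
vanishes for $l=0$. The theorem now follows from
Proposition~\ref{prop:disp}.
\end{proof}

For equal lateral diffusion a single inequality has to be checked.

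\begin{corollary}\label{cor:d1}
Assume \eqref{eq:stab} and $d=1$. Then $(u_*,v_*,V_*)$ is linearly unstable
if and only if
\[
  2+\frac{2\gamma q_V}{D}-\gamma q_v
  <\frac{\gamma^2f_v(q_u-q_v)}{2+\gamma(f_v-f_u)} .
\]
\end{corollary}

\begin{proof}
For $l\geq1$ divide \eqref{eq:instab} by $Dl(\mu+\gamma(f_v-f_u))>0$ and use
$J=-(f_v-f_u)q_v-f_v(q_u-q_v)$. The result is
\[
  \mu+\frac{\gamma q_V(l+1)}{D}-\gamma q_v
  <\frac{\gamma^2f_v(q_u-q_v)}{\mu+\gamma(f_v-f_u)} .
\]
The left-hand side increases with $l$ and the right-hand side does not. If
the inequality holds for some $l\geq1$, it therefore holds for $l=1$.
\end{proof}

\begin{remark}
(1) For real $\omega$ the solution constructed in
Proposition~\ref{prop:disp} can be chosen real. The growing perturbation in
Theorem~\ref{thm:main} is thus of the separated form used in \cite{RaRo14}.

\smallskip\noindent
(2) The constant $\frac13$ in Lemma~\ref{lem:radial} is the ratio
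$|B|/|\Gamma|$, which is why it matches the one in \eqref{eq:stab}. For $l=0$
the series \eqref{eq:series} gives $\kappa(\omega)=\frac13\omega+O(\omega^2)$,
hence $F_0(0)=0$ and $F_0'(0)=\gamma\big(f_v-f_u+J/(3q_V)\big)$. So
\eqref{eq:stab} says precisely that $F_0'(0)>0$, and the constant $\delta$ in
\eqref{eq:key} is optimal when $J\leq0$.
\end{remark}

\section{Discussion}\label{sec:discuss}

We have derived the instability criterion of R\"atz and R\"oger from the
identity \eqref{eq:green} and the inequality \eqref{eq:key}. Two choices
account for the brevity.

The first is the normalization. The dispersion function of \cite{RaRo14} is
$G_l=(\gamma q_V+\kappa)F_l$. In $G_l$ the quantity
$d\mu^2+\gamma\mu(f_v-df_u)$ multiplies the transcendental function $\kappa$.
Comparing $G_l(\omega)$ with $G_l(0)$ then calls for information on its sign,
which is available for $d=1$. In $F_l$ the same quantity is a real additive
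constant and drops out of the imaginary part. Also, \eqref{eq:psi} expresses
the bulk amplitude through the membrane amplitudes, so perturbations with
$V=0$ are not a special case.

The second choice is to work with complex $\omega$. Off the real axis, the
imaginary part of \eqref{eq:green} bounds $\Im\kappa/\Im\omega$ between $0$
and $\frac13$ at once. This one bound takes over the role of the Bessel
asymptotics and of both Bessel inequalities in the original proof.

For the model, \eqref{eq:matrix} shows that the cytosol acts on a membrane
mode only by multiplying the exchange coefficients $q_u,q_v$ by $\tau$. Under
\eqref{eq:signs} and \eqref{eq:stab} this cannot produce growing
oscillations, whatever the diffusion constants are. A mode of degree
$l\geq1$ can become unstable only through the eigenvalue zero, where
$\tau=Dl/(\gamma q_V+Dl)$. Like the original theorem, our result concerns the
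eigenvalues of the linearization on a spherical cell, and it makes no
statement about the nonlinear evolution.

\end{document}
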